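\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Expansion at infinity of fractional Sobolev extremals]{The expansion at infinity of extremals \\ for the fractional Sobolev inequality}
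\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that extremals of the fractional Sobolev inequality have an asymptotic expansion to every order at infinity. Their ratio to the fundamental solution approaches its limit from above if $1<p<2$, from below if $2<p\le 12$, and with log-periodic oscillations if $p$ is large and $N$, $sp$ are fixed. In each case we find the exact rate. We also compute the limit, for all finite energy solutions of the critical equation, with no assumption on sign or symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For $1<p<N$, T.\,Aubin \cite{Au} and G.\,Talenti \cite{Ta} found the extremals of the Sobolev inequality in $\R^N$. Up to symmetries, they equal $(1+|x|^{p/(p-1)})^{(p-N)/p}$. In particular, the ratio of an extremal to the fundamental solution of the $p$-Laplacian tends to its limit from below, with an error of order $|x|^{-p/(p-1)}$.

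We study the same ratio in the fractional case. Let $N\ge1$, $s\in(0,1)$, $p>1$ and $sp<N$. We set
\[
\sigma=sp,\qquad q=\frac{Np}{N-\sigma},\qquad \beta=\frac{N-\sigma}{p-1},\qquad \mu=\frac{\sigma}{p-1},
\]
and consider
\begin{equation}\label{sob}
\mathcal S=\inf_{u\in D^{s,p}(\R^N)\setminus\{0\}}\frac{[u]_{s,p}^p}{\|u\|_q^p},\qquad [u]_{s,p}^p=\int_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+\sigma}}\,dx\,dy,
\end{equation}
where $D^{s,p}(\R^N)=\{u\in L^q(\R^N):[u]_{s,p}<\infty\}$. A suitable multiple of any minimizer solves
\begin{equation}\label{eq}
(-\Delta_p)^su=|u|^{q-2}u\quad\mbox{in }\R^N,\qquad (-\Delta_p)^su(x)=2\,\mathrm{P.V.}\!\int_{\R^N}\frac{J_p(u(x)-u(y))}{|x-y|^{N+\sigma}}\,dy,
\end{equation}
with $J_p(t)=|t|^{p-2}t$. For $p=2$ the minimizers are explicit \cite{Lieb}. For general $p$, L.\,Brasco, S.\,Mosconi and M.\,Squassina proved in \cite[Theorem 1.1]{BMS} that every minimizer $U$ is bounded and, up to sign and translation, positive, radial and nonincreasing, with
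\begin{equation}\label{limit}
\lim_{|x|\to\infty}|x|^\beta\,U(x)=U_\infty\in(0,\infty).
\end{equation}

Later work has extended this result to other solutions and equations. Two-sided bounds for Hardy--Sobolev extremals were obtained in \cite{MM}. For $N\ge2$, positive finite energy solutions of \eqref{eq} were shown to be radial and monotone by M.\,Xu and H.\,Yang \cite{XY} when $p\le2$, and by J.\,Li, Y.\,Shen and Z.\,Wang \cite[Theorem 1.1]{LSW} for all $p$. Hence they satisfy \eqref{limit}, by \cite[Remark 1.2]{BMS}. The paper \cite{LSW} also proves the analogue of \eqref{limit} in the presence of a Hardy potential, and computes the limit for $p=2$. For $p\ne2$, none of these works gives a rate in \eqref{limit} or the value of $U_\infty$.

Our results are expressed through the kernel
\[
k(\ell)=2\,e^{-\sigma\ell}\,\Phi(e^{-\ell}),\quad \ell>0,\qquad\mbox{where}\quad \Phi(\rho)=\int_{\mathbf S^{N-1}}\frac{d\omega}{|\mathbf e_1-\rho\,\omega|^{N+\sigma}}.
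\]
The first one identifies the limit, and allows sign-changing solutions.

\begin{theorem}\label{thm:first}
Let $u\in D^{s,p}(\R^N)$ be any weak solution of \eqref{eq}. Then $u$ is bounded and continuous, and $|x|^\beta u(x)$ has a finite limit $u_\infty$ as $|x|\to\infty$. It is given by
\[
\kappa\,J_p(u_\infty)=\int_{\R^N}|u|^{q-2}u\,dx,\qquad \kappa=|\mathbf S^{N-1}|\int_0^\infty \ell\,(1-e^{-\beta\ell})^{p-1}k(\ell)\,d\ell.
\]
\end{theorem}

The next terms are governed by the Mellin symbol of the linearization of $(-\Delta_p)^s$ at $|x|^{-\beta}$,
\begin{equation}\label{symbol}
m(z)=\int_0^\infty(1-e^{z\ell})\,(1-e^{-(\beta+z)\ell})\,\nu(\ell)\,d\ell,\qquad \nu(\ell)=(p-1)(1-e^{-\beta\ell})^{p-2}k(\ell).
\end{equation}
The integral converges for $|\Re z|<\sigma$. We will see that $m$ extends meromorphically to $\Re z>0$, with at most simple poles at the points
\[
\lambda_{ij}=\sigma+2i+\beta j,\qquad i,j=0,1,2,\dots,
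\]
and with finitely many zeros in each strip $0\le\Re z\le L$. We set
\[
\gamma_*=\inf\{\Re z: m(z)=0,\ \Re z>0\}\in(0,\infty].
\]
This number depends only on $N,s,p$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $U\in D^{s,p}(\R^N)$ be a positive, radial, nonincreasing solution of \eqref{eq}. Write
\[
U(r)=U_\infty\,r^{-\beta}\,(1+E(r)),\qquad a=U_\infty^{q-p}.
\]
For every $L>0$, the function $E$ is a finite sum of terms $c\,r^{-z}(\log r)^j$ up to an error $O(r^{-L})$, as $r\to\infty$. Each exponent $z$ is a sum of numbers taken among $\mu$, the $\lambda_{ij}$ and the zeros of $m$ with positive real part. Moreover $E(r)=O(r^{-\gamma})$ for every $\gamma<\min\{\mu,\gamma_*\}$, and the following hold.
\begin{enumerate}
\item[(i)] If $1<p<2$, then $\sigma<\gamma_*<\sigma+\min\{2,\beta\}$ and
\[
E(r)\sim\begin{cases}
\dfrac{a}{m(\mu)}\,r^{-\mu}&\mbox{if }\mu<\gamma_*,\\[3mm]
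\dfrac{a}{|m'(\mu)|}\,r^{-\mu}\log r&\mbox{if }\mu=\gamma_*,\\[3mm]
c\,r^{-\gamma_*}&\mbox{if }\mu>\gamma_*.
\end{cases}
\]
In all three cases the coefficient is strictly positive.
\item[(ii)] If $2<p\le12$, then $\gamma_*>\mu$. Whenever $p>2$ and $\gamma_*>\mu$, we have
\[
E(r)\sim\frac{a}{m(\mu)}\,r^{-\mu},\qquad m(\mu)<0.
\]
There is no $p>2$ for which $E(r)=o(r^{-\mu})$.
\item[(iii)] For each $N$ and $\sigma\in(0,N)$ there is $p_0$ with the following property. If $p\ge p_0$, $s=\sigma/p$ and $U$ is a minimizer of \eqref{sob}, then $\gamma_*<\mu$ and
\[
E(r)=r^{-\gamma_*}\big(c\,\cos(\omega\log r+\vartheta)+o(1)\big)
\]
for some $c>0$, $\omega>0$ and $\vartheta\in\R$. Here $p^2\gamma_*$ has a positive limit as $p\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{LSW}, for $N\ge2$ everything but (iii) applies to all positive finite energy solutions, after a translation. The last case of (i) occurs for $p$ close to $1$. The profile $(1+|x|^{p/(p-1)})^{(\sigma-N)/p}$ proposed in \cite{BMS} has $E(r)\sim-c\,r^{-p/(p-1)}$ with $c>0$, which is incompatible with (i) and (ii) when $p\ne2$.
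\end{remark}

\begin{remark}
We do not claim that $12$ is optimal. If $p>12$, $\gamma_*\le\mu$ and (iii) does not apply, we obtain the full expansion, but we only locate the real part of its leading exponent in $[\gamma_*,\mu]$. We do not know whether it always equals $\gamma_*$.
\end{remark}

Theorem \ref{thm:first} is proved by rescaling and strong comparison. This scheme goes back to \cite{KV} and is also used in \cite{LSW}. That $(-\Delta_p)^s|x|^{-\beta}$ is a multiple of the Dirac mass was shown in \cite{Liu}. Reading an expansion from the zeros of a Mellin symbol is the classical method of \cite{Ko}. To use it without differentiating $U$, we compare $U$ with a smooth function that solves a resolvent equation.

The harder point is that the coefficients $c$ in (i) and (iii) do not vanish, since they depend on the whole solution. For (i) we use a comparison of mass concentrations, in the spirit of \cite{FV}. For (iii), the second variation forces $U^{q-1}dx$ to concentrate near a geometric sequence of spheres, and an entropy estimate shows that this periodicity persists at infinity.

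\begin{plan}
Section \ref{sec:prel} collects notation and known facts. Theorem \ref{thm:first} is proved in Section \ref{sec:first}, and the expansion in Section \ref{sec:exp}. In Section \ref{sec:main} we identify its leading term. Appendix \ref{app} locates the zeros of $m$.
\end{plan}

\section{Preliminary results}\label{sec:prel}

\subsection{Notation}
We write $\Gamma(x)=|x|^{-\beta}$ and
\[
\cE(u,\varphi)=\int_{\R^{2N}}\frac{J_p(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+\sigma}}\,dx\,dy.
\]
Thus \eqref{eq} means that $\cE(u,\varphi)=\int|u|^{q-2}u\,\varphi$ for all $\varphi\in D^{s,p}(\R^N)$. For a function $g$ on $\R$ we set
\[
g_\ell(t)=g(t+\ell),\qquad \|g\|_t=\|g\|_{C^2([t-1,t+1])},\qquad \widehat g(z)=\int_\R g(t)\,e^{zt}\,dt.
\]
An \emph{exponential polynomial} is a finite sum of terms $c\,t^je^{-zt}$ with $\Re z>0$. We write $g\in\cO_\gamma$ if $g(t)=O(e^{-\gamma't})$ as $t\to+\infty$ for all $\gamma'<\gamma$. We write $g\in\cA_\gamma$ if $g-P\in\cO_\gamma$ for some exponential polynomial $P$. The classes $\cO^2_\gamma$ and $\cA^2_\gamma$ are defined likewise, with $\|\cdot\|_t$ in place of the absolute value. For $0<\delta\le\gamma$,
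\begin{equation}\label{product}
g_1,g_2\in\cA_\gamma\cap\cO_\delta\quad\Longrightarrow\quad g_1g_2\in\cA_{\gamma+\delta}.
\end{equation}
If $g\in\cA_\gamma$ is bounded on $\R$, then $\widehat g$ is defined for small $\Re z>0$ and extends meromorphically to $0<\Re z<\gamma$. In closed substrips it is bounded for large $|\Im z|$, and one can take $P=-\sum\operatorname{Res}(\widehat g(z)e^{-zt})$.

\subsection{Regularity and pointwise evaluation}
We use two local results. If $N=1$, we apply them after adding a dummy variable. Let
\[
\mathrm{Tail}(u;x_0,\rho)^{p-1}=\rho^\sigma\int_{|y-x_0|>\rho}\frac{|u(y)|^{p-1}}{|y-x_0|^{N+\sigma}}\,dy.
\]
By \cite[Corollary 5.5]{IMS}, there are $\theta,C>0$ depending on $N,s,p$ such that, if $u$ is bounded and $|(-\Delta_p)^su|\le K$ weakly in $B_{2\rho}(x_0)$, then
\begin{equation}\label{holder}
\rho^\theta[u]_{C^\theta(B_\rho(x_0))}\le C\Big((K\rho^\sigma)^{\frac1{p-1}}+\|u\|_{L^\infty(B_{2\rho}(x_0))}+\mathrm{Tail}(u;x_0,2\rho)\Big).
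\end{equation}

By \cite{KKL}, a continuous weak solution of $(-\Delta_p)^su=0$ in $\Omega$, with finite tail, is a viscosity solution. We need the following consequence. Let $\phi\in C^2$ satisfy $\phi\ge u$ in $B_r(x_0)\Subset\Omega$ and $\phi(x_0)=u(x_0)$. Assume that either $\nabla\phi(x_0)\ne0$, or $\phi=u(x_0)+|x-x_0|^j$ with $j>\max\{2,\mu\}$. Then
\begin{equation}\label{visc}
(-\Delta_p)^s\big(\phi\,\mathbf 1_{B_r(x_0)}+u\,\mathbf 1_{B_r(x_0)^c}\big)(x_0)\le0.
\end{equation}
The function $\Gamma$ is a weak solution in $\R^N\setminus\{0\}$, by \cite[Theorem A.4]{BMS}. Applying \eqref{visc} to $\pm\Gamma$ shows that it is also a pointwise solution there.

\subsection{Radial functions}
The classical formula
\[
\Phi(\rho)=|\mathbf S^{N-1}|\;{}_2F_1\Big(\frac{N+\sigma}2,1+\frac\sigma2;\frac N2;\rho^2\Big)=\sum_{i\ge0}\phi_i\,\rho^{2i}
\]
shows that $\phi_i$ is positive and comparable to $(1+i)^\sigma$. Hence $k(\ell)$ is comparable to $\ell^{-1-\sigma}$ for $\ell\le1$, and to $e^{-\sigma\ell}$ for $\ell\ge1$. For $0<e^{-\beta\ell}X\le Y$ we have
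\begin{equation}\label{series}
(Y-e^{-\beta\ell}X)^{p-1}k(\ell)=\sum_{i,j\ge0}c_{ij}\,X^jY^{p-1-j}e^{-\lambda_{ij}\ell},\qquad c_{ij}=2\phi_i(-1)^j\binom{p-1}{j}.
\end{equation}
In particular $\nu(\ell)=\sum(p-1-j)\,c_{ij}\,e^{-\lambda_{ij}\ell}$.

Set $D_\ell v=v-e^{-\beta\ell}v_\ell$. Polar coordinates with $|x|=e^t$ and $|y|=e^{t+\ell}$ give
\begin{equation}\label{polar}
\cE\big(\Gamma\,v(\log|\cdot|),\varphi(\log|\cdot|)\big)=|\mathbf S^{N-1}|\int_\R\int_0^\infty J_p(D_\ell v)\,(\varphi-\varphi_\ell)\,k(\ell)\,d\ell\,dt.
\end{equation}
Taking $v=1$, we find that $\cE(\Gamma,\varphi)=\kappa$ for every radial $\varphi\in C^\infty_c(\R^N)$ equal to $1$ near the origin.

\section{Properties of finite energy solutions}\label{sec:first}

\subsection{The limit at infinity}

\begin{proof}[Proof of Theorem \ref{thm:first}]
\emph{Step 1: integrability.} The integral estimates in \cite[Propositions 3.2 and 3.3]{BMS} use only the Sobolev inequality and the equation, tested with increasing functions of the solution. If we extend these functions as odd functions, the estimates apply to $u$. The first gives $|u|^{q-1}\in L^r$ for some $r>N/\sigma$, so $u\in L^\infty(\R^N)$ by Stampacchia's truncation argument. The second then gives $u\in L^{q-1}\cap L^{N/\beta,\infty}$. Consequently, for all $x$ and $\rho$,
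\begin{equation}\label{morrey}
\int_{B_\rho(x)}|u|^{p-1}\le C\rho^\sigma,\qquad \mathrm{Tail}(u;x,\rho)\le C\rho^{-\beta}.
\end{equation}
By \eqref{holder}, $u$ is uniformly continuous, so it vanishes at infinity.

\smallskip\noindent
\emph{Step 2: $|u|\le C\,\Gamma$.} We use a standard point selection, as in \cite{PQS}. Suppose that $|x_j|^\beta|u(x_j)|\to\infty$. Let $d_j(x)=|x_j|/2-|x-x_j|$, let $y_j$ maximize $d_j^\beta|u|$ on $\{d_j\ge0\}$, and set $M_j=|u(y_j)|$. Then $M_j\to0$ and $d_j(y_j)^\beta M_j\to\infty$. Moreover $|u|\le2^\beta M_j$ on the ball of center $y_j$ and radius $d_j(y_j)/2$.

Fix $T\ge1$ and let $\rho_j=TM_j^{-1/\beta}$. We have
\[
M_j^{q-1}\rho_j^\sigma=T^\sigma M_j^{p-1+\frac{\sigma}{N-\sigma}}.
\]
So for large $j$ the right-hand side of \eqref{holder} on $B_{2\rho_j}(y_j)$ is at most $CM_j$, with $C$ independent of $T$. Thus $|u|\ge M_j/2$ on $B_{c\rho_j}(y_j)$, and \eqref{morrey} gives $T^\beta=M_j\rho_j^\beta\le C$. This is false for large $T$.

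\smallskip\noindent
\emph{Step 3: rescaling.} Let $S=\limsup_{|x|\to\infty}u/\Gamma$, attained along a sequence $x_j$. Set $R_j=|x_j|$ and $u_j(x)=R_j^\beta u(R_jx)$. Then $|u_j|\le C\Gamma$ and $(-\Delta_p)^su_j=R_j^{-\mu}|u_j|^{q-2}u_j$. By \eqref{holder}, a subsequence converges locally uniformly in $\R^N\setminus\{0\}$ to a function $u_0\le S\Gamma$, with equality at some $x_0\in\mathbf S^{N-1}$.

Let $G_\tau$ be the truncation at the levels $\pm\tau$. Testing with $G_\tau(u_j)$ gives $[G_\tau(u_j)]_{s,p}^p\le\tau\|u\|_{q-1}^{q-1}$. Hence the Gagliardo seminorms of $u_j$ on $B_r^c$ are bounded, for each $r>0$. If $\varphi\in C_c^\infty(\R^N)$ is constant on $B_{2r}$, it follows that
\begin{equation}\label{dirac}
\cE(u_0,\varphi)=\lim_j\cE(u_j,\varphi)=\lim_j\int|u|^{q-2}u\;\varphi(x/R_j)\,dx=\varphi(0)\int|u|^{q-2}u\,dx.
\end{equation}
For the first equality we used weak convergence in $L^{p'}$ on $B_r^c\times B_r^c$, and dominated convergence on $B_r\times B_{2r}^c$. In particular, $u_0$ solves the homogeneous equation away from the origin.

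If $S\ne0$, apply \eqref{visc} with $\phi=S\Gamma$ and subtract $(-\Delta_p)^s(S\Gamma)(x_0)=0$. This gives, for small $r$,
\[
\int_{B_r(x_0)^c}\frac{J_p(S-u_0(y))-J_p(S-S\Gamma(y))}{|x_0-y|^{N+\sigma}}\,dy\le0.
\]
The integrand is nonnegative, so $u_0=S\Gamma$. If $S=0$, take $\phi=|x-x_0|^j$ and let $r\to0$ to reach the same conclusion. Now \eqref{dirac} gives $\kappa J_p(S)=\int|u|^{q-2}u$. The same argument for $-u$ shows that the lower limit of $u/\Gamma$ is also $S$.
\end{proof}

\subsection{The equation on the line}
From now on $U$ is as in Theorem \ref{thm:main}. We set
\[
u(t)=\frac{U(e^t)}{U_\infty},\qquad v=e^{\beta t}u,\qquad h=v-1,\qquad f=a\,e^{-\mu t}v^{q-1}.
\]
Then $u$ is nonincreasing, $h(t)=E(e^t)\to0$ as $t\to+\infty$, $v\in W^{s,p}_{\rm loc}(\R)$, and
\begin{equation}\label{vbounds}
c\,\min\{1,e^{\beta t}\}\le v(t)\le C\min\{1,e^{\beta t}\}.
\end{equation}
Since $\beta(q-1)=N+\mu$, formula \eqref{polar} gives
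\begin{equation}\label{weak}
\int_\R\int_0^\infty J_p(D_\ell v)\,(\varphi-\varphi_\ell)\,k\,d\ell\,dt=\int_\R f\varphi\,dt,
\end{equation}
whenever $\varphi(\log|x|)\in D^{s,p}(\R^N)$. This includes compactly supported $\varphi\in W^{s,p}(\R)$. Taking $\varphi(t)=\int_t^\infty\phi$ with $\phi\in C^\infty_c(\R)$, we obtain for a.e.\ $T$
\begin{equation}\label{flux}
\cF(T):=\iint_{t<T<t+\ell}(D_\ell v)^{p-1}k\,d\ell\,dt=\int_{-\infty}^Tf\,dt.
\end{equation}
By Fatou's lemma, the inequality $\le$ holds for every $T$. By Theorem \ref{thm:first},
\begin{equation}\label{mass}
\int_\R f\,dt=\int_0^\infty\ell\,(1-e^{-\beta\ell})^{p-1}k\,d\ell,
\end{equation}
which is the value of $\cF$ when $v$ is replaced by $1$.

\section{The asymptotic expansion}\label{sec:exp}

\subsection{Splitting the operator}
Fix $L>\sigma$. For $\eta\in(0,1)$ to be chosen, let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,\eta/2]$ and $\chi=0$ on $[\eta,\infty)$. Set $k_0=\chi k$, $k_1=(1-\chi)k$ and
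\[
\cN_i(V)(t)=\int_0^\infty\big[J_p(D_\ell V(t))-J_p(D_\ell V(t-\ell))\big]k_i(\ell)\,d\ell,\qquad i=0,1.
\]
Both operators vanish on constants. The function $\cN_1(v)$ is bounded and continuous. Equation \eqref{weak} says that $\cN_0(v)$, understood in the weak sense, is the bounded continuous function $f-\cN_1(v)$.

Let $\cL_i$ be the linearization of $\cN_i$ at $1$. Then $\cL_0e^{-zt}=m_0(z)e^{-zt}$, where the entire function $m_0$ is given by \eqref{symbol} with $\chi\nu$ in place of $\nu$. Also $\cL_1h=\Lambda h-K*h$, where
\[
K(\ell)=(1-\chi(\ell))\,\nu(\ell),\quad K(-\ell)=e^{-\beta\ell}K(\ell)\quad(\ell>0),\qquad\Lambda=\int_\R K.
\]
Hence $m=m_0+\Lambda-\widehat K$. The kernel $K$ is smooth, and is given by a convergent exponential series for $|\ell|\ge1$. So $\widehat K$ extends to $\Re z>-\sigma$ with at most simple poles at the $\lambda_{ij}$, and it decays faster than any power of $|\Im z|$ in vertical strips.

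We choose $\eta$ so small that $|m_0|\le\Lambda/2$ on $[-L,L]$. Since $\Re m_0(z)\ge m_0(\Re z)$, we get
\begin{equation}\label{resolvent}
\Re\,(m_0(z)+\Lambda)\ge\Lambda/2\qquad\mbox{for }|\Re z|\le L.
\end{equation}
Thus, in $-\sigma/2\le\Re z\le L$, we have $|m|\ge\Lambda/4$ for large $|\Im z|$, and $m$ has finitely many zeros there. From \eqref{symbol} we see that $m<0$ on $(0,\sigma)$, that $m(0)=0>m'(0)$, and that $\Re m(iy)>0$ for real $y\ne0$. We can therefore fix $0<\delta<\min\{\mu,\sigma\}/4$, independently of $L$, so that $0$ is the only zero of $m$ in $|\Re z|\le2\delta$.

Let $W\in C^2$ with $\|W\|_t$ small. The quotient $D_\ell W(t)/(1-e^{-\beta\ell})$ is an average of $W-W'/\beta$ over $[t,t+\ell]$. For $\ell\le1$ it is therefore $O(\|W\|_t)$, and it changes by $O(\ell\|W\|_t)$ when $t$ is replaced by $t-\ell$. Since $\ell^pk_0$ is integrable, the binomial series gives
\begin{equation}\label{near}
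Q_0(W):=\cN_0(1+W)-\cL_0W=\sum_{j\ge2}\mathcal M_j(W,\dots,W).
\end{equation}
Here $\mathcal M_j$ is $j$-linear and commutes with translations, and $|\mathcal M_j(W_1,\dots,W_j)(t)|\le C^j\prod_i\|W_i\|_t$. In particular, $\mathcal M_j$ maps exponential polynomials to exponential polynomials. By Fubini's theorem, the pointwise and weak meanings of $\cN_0(1+W)$ agree.

Define $R$ by $\widehat R=\widehat K/(m_0+\Lambda)$ on the imaginary axis. It is smooth, each of its derivatives is $O(e^{-\sigma'|\ell|})$ for all $\sigma'<\sigma$, and $(\cL_0+\Lambda)R=K$. We set
\[
g=R*h,\qquad \cT W=\cN_0(1+W)+\Lambda W,\qquad Q_1=\cN_1(v)-\cL_1h.
\]
Then $g$ is smooth and $\|g\|_t\to0$. The equation reads $\cT h=K*h+f-Q_1$. So for any real exponential polynomial $P$ and all large $t$,
\begin{equation}\label{defect}
\cT h-\cT(g+P)=f-Q_1-Q_0(g+P)-(\cL_0+\Lambda)P.
\end{equation}

\begin{lemma}[Comparison]\label{lm:comp}
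There is $\eps_0>0$ with the following property. Let $0<\gamma\le L$, let $W\in C^2$ satisfy $\|W\|_t\to0$, and let $T$ be large. Then there is $B_0=B_0(W,\gamma,T)$ such that, for $\psi=\eps+Be^{-\gamma t}$ with $0<\eps\le\eps_0$ and $B\ge B_0$,
\[
|\cT h-\cT W|\le\frac\Lambda4\,\psi\ \mbox{ on }[T,\infty)\quad\Longrightarrow\quad|h-W|\le\psi\ \mbox{ on }[T,\infty).
\]
In particular, $\cT h-\cT W\in\cO_\gamma$ implies $h-W\in\cO_\gamma$.
\end{lemma}

\begin{proof}
By \eqref{resolvent}, $(\cL_0+\Lambda)\psi\ge\Lambda\psi/2$. By \eqref{near}, we can choose $\eps_0$ so that $\cT(W+\psi)\ge\cT W+\Lambda\psi/4$ at every $t$ where $\|W\|_t\le\eps_0$ and $\psi(t)\le2\eps_0$.

Take $T_1\ge T$ such that $\|W\|_t\le\eps_0$ and $|h-W|\le\eps_0$ for $t\ge T_1$. Define $B_0$ and $T_2\ge T_1+1$ by
\[
B_0\,e^{-\gamma(T_1+1)}=\eps_0+\sup_{[T,\infty)}|h-W|,\qquad Be^{-\gamma T_2}=\eps_0.
\]
Then $|h-W|\le\psi$ on $[T,T_2]$, and $\cT h\le\cT(W+\psi)$ on $[T_2,\infty)$.

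Let $Z=e^{-\beta t}(h-W-\psi)$ and $\varphi=Z_+\mathbf 1_{[T,\infty)}$. This is a compactly supported test function that vanishes for $t\le T_2$. Therefore
\[
\iint\big[J_p(D_\ell v)-J_p(D_\ell(1+W+\psi))\big](\varphi-\varphi_\ell)\,k_0\,d\ell\,dt+\Lambda\int e^{\beta t}\varphi^2\,dt\le0.
\]
The two arguments of $J_p$ differ by $e^{\beta t}(Z-Z_\ell)$, so the first integrand is nonnegative. Hence $\varphi=0$. The lower bound is symmetric, and the last assertion follows by letting $\eps\to0$.
\end{proof}

\subsection{A first rate}
Since $m(0)=0$, we estimate the oscillation of $h$ rather than its size.

\begin{lemma}\label{lm:rate}
We have $h(t)=O(e^{-\delta t})$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $\psi=\eps+Be^{-\delta t}$, with $0<\eps\le\eps_0$ and $B\ge1$. Suppose that
\begin{equation}\label{osc}
|h(t)-h(t')|\le\psi(t)\qquad\mbox{whenever }|t-t'|\le1.
\end{equation}
This holds for $\eps=\eps_0$ and large $B$. Below, the constants and the terms $o(1)$, as $t\to+\infty$, do not depend on $\eps$ or $B$.

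From \eqref{osc} we get $|h(t)-h(t-\ell)|\le Ce^{2\delta|\ell|}\psi(t)$. As $R'$ and $R''$ have mean zero, $|g'|+|g''|\le C\psi$. Since $Q_0$ vanishes on constants,
\[
|Q_0(g)(t)|\le C\|g\|_t\,\|g-g(t)\|_t=o(1)\,\psi(t).
\]
For $\ell\ge\eta/2$, let $F(X,Y)$ be the remainder in the first order Taylor formula at $(1,1)$ for $J_p(X-e^{-\beta\ell}Y)$. For $X$ near $1$ and $Y$ bounded we have, uniformly in $\ell$,
\[
|F(X,Y)-F(X,X)|+|F(Y,X)-F(X,X)|\le C\,(|X-1|+|Y-1|)\,|X-Y|.
\]
Consequently
\[
|Q_1(t)|\le C\psi(t)\int_\R e^{(2\delta-\sigma)|\ell|}\big(|h(t)|+|h(t-\ell)|\big)\,d\ell=o(1)\,\psi(t).
\]
Also $f=o(1)\psi$. Given $\theta\in(0,1)$, we apply Lemma \ref{lm:comp} to $\theta\psi$, using \eqref{defect} with $P=0$. We get $|h-g|\le\theta\psi$ on all of $\R$, provided $B$ exceeds a constant depending on $\theta$.

The function $-z\widehat R/(1-\widehat R)=-z\widehat K/m$ is holomorphic and rapidly decreasing in $|\Re z|\le2\delta$. It is thus the transform of a kernel $S=O(e^{-2\delta|\ell|})$, and $R'=S-S*R$. Hence $g'=S*(h-g)$, so $|g'|\le C\theta\psi$. If we fix $\theta$ small, \eqref{osc} then holds with $\psi/2$ in place of $\psi$. In particular it holds with $\eps/2$ and the same $B$. By iteration it holds with $\eps=0$. Since $h\to0$, the lemma follows.
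\end{proof}

\subsection{Expansion to every order}
Whenever the integrals converge, set
\[
I_{ij}=\int_\R(v^{p-1-j}-1)\,e^{\lambda_{ij}t}\,dt.
\]
By \eqref{vbounds}, they always converge at $-\infty$.

\begin{lemma}\label{lm:far}
Let $\delta\le\gamma\le L-\delta$. If $h\in\cA_\gamma$, then $Q_1\in\cA_{\gamma+\delta}$. If $h\in\cO_\gamma$, then $Q_1$ is a linear combination of the functions $e^{-\lambda_{ij}t}$ modulo $\cO_{\gamma+\delta}$, and
\begin{equation}\label{farmoments}
\cN_1(v)+\sum_{\lambda_{ij}<\gamma}c_{ij}I_{ij}\,e^{-\lambda_{ij}t}\in\cO_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_{ij}(\ell)=e^{-\lambda_{ij}\ell}\,\mathbf 1_{\ell>0}$ and
\[
\Psi(\ell,X,Y)=\begin{cases}J_p(X-e^{\beta\ell}Y)\,k_1(-\ell),&\ell<0,\\[1mm]
\displaystyle\sum_{\lambda_{ij}\le L}c_{ij}X^jY^{p-1-j}e^{-\lambda_{ij}\ell}-J_p(Y-e^{-\beta\ell}X)\,k_1(\ell),&\ell>0.\end{cases}
\]
Then
\begin{equation}\label{decomp}
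\cN_1(v)(t)=\int_\R\Psi(\ell,v(t),v(t-\ell))\,d\ell-\sum_{\lambda_{ij}\le L}c_{ij}\,v(t)^j\,(e_{ij}*v^{p-1-j})(t).
\end{equation}
On a fixed complex neighborhood of $(1,1)$, the function $\Psi$ is holomorphic in $(X,Y)$. There it is $O(e^{\sigma\ell})$ for $\ell<0$ and, by \eqref{series}, $O(e^{-L\ell})$ for $\ell>0$.

Fix $T$ so that $h$ is small on $[T,\infty)$, and set $\bar h=h\mathbf 1_{[T,\infty)}$. Let $t$ be large and $\ell>t-T$. By \eqref{vbounds}, $e^{-\beta\ell}v(t)/v(t-\ell)\le Ce^{-\beta t}$, and also $e^{-2\ell}\le Ce^{-2t}$. So \eqref{series} gives
\[
|\Psi(\ell,v(t),v(t-\ell))|\le Ce^{-\sigma\ell}e^{-(L-\sigma)t}.
\]
Hence, in the integral in \eqref{decomp}, we may replace $v(t-\ell)$ by $1+\bar h(t-\ell)$ at the cost of $O(e^{-Lt})$.

Now expand $\Psi$ at $(1,1)$ to an order larger than $L/\delta$. By Lemma \ref{lm:rate}, the remainder contributes $\cO_L$. The terms of order zero in \eqref{decomp} add up to $\cN_1(1)=0$, and those of order one to $\cL_1h+O(e^{-Lt})$. So, modulo $\cO_L$, the function $Q_1$ is a finite linear combination of terms
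\[
h^\alpha\,(G*\bar h^{\alpha'}),\qquad F(h),\qquad e_{ij}*F(h),\qquad (v^j-1)\;e_{ij}*(v^{p-1-j}-1).
\]
Here $\alpha,\alpha'\ge0$ are integers with $\alpha+\alpha'\ge2$, the kernel $G$ obeys the same bounds as $\Psi$, and $F$ is analytic and vanishes to second order at $0$.

For $0<\gamma'\le L$, convolution with $G$ preserves $\cA_{\gamma'}$ and $\cO_{\gamma'}$. The formula
\[
e_{ij}*Z=e^{-\lambda_{ij}t}\int_{-\infty}^tZ(\tau)\,e^{\lambda_{ij}\tau}d\tau
\]
shows that convolution with $e_{ij}$ preserves $\cA_{\gamma'}$. It also preserves $\cO_{\gamma'}$, except for the term $e^{-\lambda_{ij}t}\int_\R Ze^{\lambda_{ij}\tau}d\tau$ when $\lambda_{ij}<\gamma'$. Together with \eqref{product}, this proves the assertions on $Q_1$. The same rules, applied to \eqref{decomp}, give \eqref{farmoments}.
\end{proof}

\begin{proposition}\label{prop:exp}
We have $h\in\cA_L$ for every $L$, with exponents as in Theorem \ref{thm:main}. Moreover, let $h\in\cO_\gamma$ with $\gamma\ge\delta$. Then:
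\begin{enumerate}
\item[(a)] in $0<\Re z<\gamma+\delta$, the only possible singularities of $m(z)\,\widehat h(z)-a/(\mu-z)$ are simple poles at the $\lambda_{ij}$;
\item[(b)] $f+\sum_{\lambda_{ij}<\gamma}c_{ij}I_{ij}\,e^{-\lambda_{ij}t}\in\cO_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $L$ to be a multiple of $\delta$. We prove by induction, for $\gamma=\delta,2\delta,\dots,L$, that there is an exponential polynomial $P\in\cO_\delta$ such that $W=g+P$ satisfies
\begin{equation}\label{induction}
\cT h-\cT W\in\cO_\gamma.
\end{equation}
For $\gamma=\delta$ we can take $P=0$, by \eqref{defect} and the two previous lemmas.

Assume \eqref{induction}. Lemma \ref{lm:comp} gives $h-W\in\cO_\gamma$, so $h-g\in\cA_\gamma$. For small $\Re z>0$ we have
\[
\widehat g=\frac{\widehat R}{1-\widehat R}\;\widehat{h-g}=\frac{\widehat K}{m}\;\widehat{h-g}.
\]
The right-hand side has finitely many poles in $0<\Re z<\gamma$, and decays rapidly in closed substrips. Shifting the contour in the inversion formula gives $g\in\cA^2_\gamma$. Thus $W\in\cA^2_\gamma\cap\cO^2_\delta$ and $h\in\cA_\gamma$.

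Suppose that $\gamma<L$. By \eqref{product}, \eqref{near} and Lemma \ref{lm:far}, the right-hand side of \eqref{defect} belongs to $\cA_{\gamma+\delta}$. Modulo $\cO_{\gamma+\delta}$, it therefore equals an exponential polynomial $P_1$ whose exponents have real parts in $[\gamma,\gamma+\delta)$. By \eqref{resolvent}, there is an exponential polynomial $P_2$ with the same exponents such that $(\cL_0+\Lambda)P_2=P_1$. Since $Q_0(W+P_2)-Q_0(W)\in\cO_{\gamma+\delta}$, the function $W+P_2$ satisfies \eqref{induction} with $\gamma+\delta$. This completes the induction. Each step only produces exponents that are sums of earlier exponents, $\mu$, the $\lambda_{ij}$ and zeros of $m$.

Now let $h\in\cO_\gamma$, take $L\ge\gamma+\delta$, and let $P_h$ be the expansion of $h$ modulo $\cO_L$. The last stage of the induction gives $W-P_h\in\cO_L^2$ and $\cN_0(v)-\cN_0(1+P_h)\in\cO_L$. By \eqref{near},
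\[
\cN_0(v)-\cL_0P_h\in\cO_{\gamma+\delta}.
\]
Together with \eqref{farmoments}, this proves (b). It also shows that the transform of $\cN_0(v)=f-\cL_1h-Q_1$ has the same principal parts as $m_0\widehat h$ in $0<\Re z<\gamma+\delta$. Thus $m\widehat h-\widehat f+\widehat{Q_1}$ is holomorphic there. Since $f-ae^{-\mu t}\in\cO_{\gamma+\delta}$, Lemma \ref{lm:far} gives (a).
\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to identify the leading term of $h$. Set
\[
\gamma_0=\sup\{\gamma:h\in\cO_\gamma\}\in[\delta,\infty].
\]
The function $\widehat h$ is holomorphic in $0<\Re z<\gamma_0$. If $\gamma_0<\infty$, it has at least one pole on $\Re z=\gamma_0$, and the poles on this line give the leading term of $h$.

\subsection{The case $p\ge2$}\label{sub:super}
Here $\mu\le\sigma$. If $\gamma_0<\mu$, Proposition \ref{prop:exp}(a) shows that each pole of $\widehat h$ on $\Re z=\gamma_0$ is a zero of $m$ of at least the same order. Hence $\gamma_0\ge\min\{\mu,\gamma_*\}$.

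Let $p>2$, so that $\mu<\sigma$ and $m(\mu)<0$. If $\gamma_0\ge\mu$, then by (a) $\widehat h$ has the principal part $a/(m(\mu)(\mu-z))$ at $\mu$. So $\gamma_0\le\mu$ in every case, and $h$ is not $o(e^{-\mu t})$. If $\gamma_*>\mu$, then $\mu$ is the only pole with $0<\Re z\le\mu$, and $h\sim a\,e^{-\mu t}/m(\mu)$. Together with Lemma \ref{lm:twelve}, this proves (ii).

\subsection{The case $1<p<2$}
Here $\mu>\sigma$. Let $\lambda_1=\sigma+\min\{2,\beta\}$. By Lemma \ref{lm:interlace}, the zeros of $m$ are real and simple, and $1/m$ vanishes at every $\lambda_{ij}$. Dividing by $m$ in Proposition \ref{prop:exp}(a), we find that $\gamma_0\ge\min\{\mu,\gamma_*\}>\sigma$. Then (b) gives $I_{00}=0$. In other words, the function
\[
H(T)=\int_{-\infty}^T(v^{p-1}-1)\,e^{\sigma t}\,dt
\]
vanishes at both $\pm\infty$. By \eqref{vbounds}, it is negative near $-\infty$.

For $\theta\in[0,1]$, the function $u^{(\theta)}=(\theta u^{p-1}+(1-\theta)e^{-(N-\sigma)t})^{1/(p-1)}$ is positive and nonincreasing. The fundamental theorem of calculus in $\theta$ gives
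\begin{equation}\label{weights}
(v^{p-1-j}-1)\,e^{\lambda_{ij}t}=\frac{p-1-j}{p-1}\,\omega_{ij}\,H',\qquad (v^j-1)\,e^{-\lambda_{ij}t}=\frac j{p-1}\,\widetilde\omega_{ij}\,H',
\end{equation}
where
\[
\omega_{ij}=e^{2it}\int_0^1\big(u^{(\theta)}\big)^{-j}d\theta,\qquad\widetilde\omega_{ij}=e^{-(N+\sigma+2i)t}\int_0^1\big(u^{(\theta)}\big)^{j-p+1}d\theta.
\]
Here $i$ is the summation index. The weight $\omega_{ij}$ is nondecreasing, and strictly increasing unless $i=j=0$. The weight $\widetilde\omega_{ij}$ is decreasing for $j\ge1$. We also note that $c_{i0}>0$, and $c_{ij}<0$ for $j\ge1$.

\begin{lemma}\label{lm:conc}
We have $H\le0$ on $\R$.
\end{lemma}

\begin{proof}
Otherwise $H$ has a positive global maximum at some $T$. By \eqref{series},
\[
\cF(T)=\sum_i\sum_jc_{ij}\Big(\int_{-\infty}^Tv^{p-1-j}e^{\lambda_{ij}t}dt\Big)\Big(\int_T^\infty v^je^{-\lambda_{ij}t}dt\Big).
\]
Termwise integration is justified by monotone convergence, first in $j$ and then in $i$. Writing the weights as superpositions of indicators of half-lines, the maximality of $H(T)$ gives
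\[
\int_{-\infty}^T\omega_{ij}H'\,dt\ge0\quad(j\ge0),\qquad\int_T^\infty\widetilde\omega_{ij}H'\,dt\le0\quad(j\ge1).
\]
We compare each factor with its value for $v=1$, using \eqref{weights}. For $j=0$, the first factor is at least as large and the second is the same. For $j\ge1$, both are at most as large. In view of the signs of $c_{ij}$ and of \eqref{mass}, we get $\cF(T)\ge\int_\R f$. This contradicts $\cF(T)\le\int_{-\infty}^Tf$.
\end{proof}

Suppose that $\gamma_0>\lambda_1$, and let $\lambda_{ij}=\lambda_1$. Since $\int_T^\infty H'=-H(T)$, we have
\[
c_{ij}I_{ij}=\frac{(p-1-j)\,c_{ij}}{p-1}\int_\R(-H)\,d\omega_{ij}>0.
\]
Proposition \ref{prop:exp}(b), with $\gamma$ slightly larger than $\lambda_1$, then makes $f$ negative for large $t$. This is absurd, so $\gamma_0\le\lambda_1$.

By (a), $\widehat h$ has no pole on $\Re z=\lambda_1$ if $\gamma_0=\lambda_1$. Hence $\gamma_0<\lambda_1$ and $\gamma_0\in\{\mu,\gamma_*\}$. Moreover $h\sim c\,t^je^{-\gamma_0t}$, with $c\ne0$ and $j\in\{0,1\}$. Lemma \ref{lm:conc} and $H(+\infty)=0$ force $c>0$. We conclude with (a) and Lemma \ref{lm:interlace}.
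\begin{itemize}
\item If $\mu<\gamma_*$, the first pole is $\mu$. It is simple, and $c=a/m(\mu)$.
\item If $\mu=\gamma_*$, the pole is double, and $c=a/|m'(\mu)|$.
\item If $\mu>\gamma_*$, then $\gamma_0=\mu$ would give $c=a/m(\mu)<0$, because $m<0$ on $(\gamma_*,\lambda_1)$. So the first pole is $\gamma_*$, and it is simple.
\end{itemize}
This proves (i).

\subsection{The case of large $p$}\label{sub:large}
We fix $N$ and $\sigma$, and let $n=p-1\to\infty$. Constants $c,C$ now depend only on $N$ and $\sigma$, and all limits are uniform in $U$. Set
\[
b=\frac\mu\beta=\frac{\sigma}{N-\sigma},\qquad \ell_0=\log\Big(1+\frac1b\Big),\qquad\varrho=\varrho(\ell)=\frac1{e^\ell-1}.
\]
Note that $q/p=1+b$. We take $\beta t$ and $\beta\ell$ as new variables, still called $t$ and $\ell$. Let $\Pi$ be the probability density proportional to
\[
\big[(1-e^{-\ell})\,e^{-b\ell}\big]^n\,\Phi(e^{-\ell/\beta}).
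\]
We write $\bar\ell=\int\ell\,d\Pi$, $\Delta=\min\{1,|\ell-\bar\ell|\}$ and $\langle G\rangle=\int_\R\int_0^\infty G\,d\Pi\,dt$.

The logarithm of the bracket is strictly concave. It has its maximum at $\ell_0$, with second derivative $-b(1+b)$ there. The last factor lies between $\Phi(0)$ and $C(1+\ell^{-1-\sigma})$, and tends to $\Phi(0)$ locally uniformly. Laplace's method gives $\bar\ell\to\ell_0$ and $n\int(\ell-\bar\ell)^2d\Pi\to1/(b(1+b))$. It also gives, for some $c_0>0$,
\begin{equation}\label{laplace}
\Pi(\ell)\le C\sqrt n\,(1+\varrho)^{-3}e^{-2\ell}e^{-2c_0n\Delta^2},\qquad\Pi(\ell)\ge c\sqrt n\ \mbox{ if }\Delta\le n^{-1/2}.
\end{equation}

Let $w=v^n$. After a translation in $t$, and with $u=e^{-t}v$, formulas \eqref{weak} and \eqref{mass} become
\begin{equation}\label{weakn}
\langle\Xi\,(\varphi-\varphi_\ell)\rangle=\int f\varphi,\qquad\Xi=\big(v+\varrho\,(v-v_\ell)\big)^n,\qquad f=u^bw^{1+b},\qquad\int f=\bar\ell.
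\end{equation}
The function $m(\beta z)$ is a positive multiple of
\[
\widetilde m(z)=\int(1-e^{z\ell})(1+\varrho-\varrho\,e^{-z\ell})\,d\Pi.
\]
By Lemma \ref{lm:largezeros}, its zeros of least positive real part are two simple zeros $z_1=x_1+iy_1$ and $\bar z_1$, where $nx_1\to\alpha>0$ and $y_1=2\pi/\bar\ell+O(1/n)$. Thus $\gamma_*=\beta x_1<\mu$ for large $n$, and $p^2\gamma_*\to(N-\sigma)\alpha$.

By Subsection \ref{sub:super}, assertion (iii) follows once we show that $\gamma_0=\gamma_*$. We will prove that $\widehat f(z_1)$ stays away from zero for minimizers, while it is small if $\gamma_0>\gamma_*$.

Introduce
\[
\cR=\Xi-(1+\varrho)w+\varrho\,w_\ell,\qquad\cD=\Xi\log\frac w{w_\ell}-w+w_\ell,\qquad X(x)=\langle e^{xt}\cD\rangle.
\]
Since $v=(1-e^{-\ell})\,\Xi^{1/n}+e^{-\ell}v_\ell$, convexity gives $\cR\ge0$. Also $\log(\Xi/w)\le\varrho\log(w/w_\ell)$, and $\Xi-w$ has the sign of $w-w_\ell$. It follows that
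\begin{equation}\label{RD}
\varrho\,\cD\ge\cR+\Big(\Xi\log\frac\Xi w-\Xi+w\Big)\ge\cR\ge0,\qquad\cD\ge(\sqrt w-\sqrt{w_\ell})^2.
\end{equation}
We call $x\in[0,1/2]$ \emph{admissible} if $\beta x<\gamma_0$. In particular, $0$ is admissible.

\begin{lemma}\label{lm:apriori}
For every $T\in\R$,
\begin{equation}\label{wbounds}
\int_T^{T+1}w\le C,\qquad\int_{-\infty}^0w\le C,\qquad w\le Cn.
\end{equation}
For admissible $x$, the quantity $X(x)$ is finite and
\begin{equation}\label{entropy}
X(x)=\int e^{xt}f\log w+\big\langle e^{xt}(e^{x\ell}-1)(\Xi\log w_\ell-w_\ell+1)\big\rangle\qquad(x>0).
\end{equation}
Finally, $X(0)\le C\log n$ and $\int f\,|e^{x_1t}-1|\to0$.
\end{lemma}

\begin{proof}
Integrating \eqref{flux} over $[T,T+2]$ gives
\begin{equation}\label{localflux}
\big\langle\mathbf 1_{T<t<T+1}\min\{\ell,1\}\,\Xi\big\rangle\le2\int_{-\infty}^{T+2}f\le C.
\end{equation}
The inequality $\cR\ge0$ reads $w\le(1-e^{-\ell})\Xi+e^{-\ell}w_\ell$. So the finite number $A=\sup_T\int_T^{T+1}w$ satisfies $A\le C+A\int e^{-\ell}d\Pi$, whence $A\le C$. Since $e^{-nt}w$ is nonincreasing, this gives $w\le Cn$. Next, $w=(fe^{bt})^\theta$ with $\theta=n/(q-1)\to1/(1+b)$. H\"older's inequality then gives $\int_{-\infty}^0w\le C$.

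Now test \eqref{weakn} with $\chi(t/j)\,e^{xt}\log w$, where $\chi$ is an even cut-off, nonincreasing in $|t|$. The function $e^{xt}|w-w_\ell|$ is integrable. So is $\ell\,e^{x(t+\ell)}\,\Xi\,|\log w_\ell|$: use \eqref{vbounds} and admissibility, together with \eqref{localflux} for $\ell\le1$ and $\Xi\le(1+\varrho)^nw$ for $\ell\ge1$. Hence the cut-off error vanishes as $j\to\infty$, and the term containing $\cD$ converges monotonically. We get
\[
X(x)+\langle e^{xt}(w-w_\ell)\rangle-\langle e^{xt}(e^{x\ell}-1)\,\Xi\log w_\ell\rangle=\int e^{xt}f\log w.
\]
For $x>0$ the second term equals $\langle e^{xt}(e^{x\ell}-1)(w_\ell-1)\rangle$, which gives \eqref{entropy}. For $x=0$ it equals $-\bar\ell$, so $X(0)=\bar\ell+\int f\log w\le C\log n$.

Finally, \eqref{flux}, \eqref{RD} and $\ell\varrho\le1$ give
\[
\sqrt n\int_{-\infty}^{-\sqrt n}f\le\langle\mathbf 1_{t<0}\,\ell\,\Xi\rangle\le X(0)+C\int_{-\infty}^0w\le C\log n.
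\]
For $t>\sqrt n$ we use $f\le n^Ce^{-bt}$. On $|t|\le\sqrt n$ we have $e^{x_1t}\to1$ uniformly. This proves the last assertion.
\end{proof}

The next estimate says that $\cR$ is concentrated where $\ell$ is close to $\bar\ell$.

\begin{lemma}\label{lm:R}
For admissible $x$,
\[
\big\langle e^{xt}(1+n\Delta^2)\,\cR/\varrho\big\rangle\le C\,X(x)\log n.
\]
\end{lemma}

\begin{proof}
Let $\lambda=c_0n\Delta^2$. Where $\lambda\le3\log n$, we use $\cR\le\varrho\cD$. Where $\lambda>3\log n$ and $\Xi\ge e^\lambda w$, we have $\cR\le\Xi$, so \eqref{RD} gives $\lambda\cR\le\varrho\cD$.

On the remaining set $\Xi<e^\lambda w$, and we claim that
\[
\cR\le Ce^\lambda(1+\varrho)^3(\sqrt w-\sqrt{w_\ell})^2.
\]
Let $r=w_\ell/w$. If $2(1+\varrho)|r-1|\le1$, the claim follows from $\cR/w\le r^{-\varrho}-1+\varrho(r-1)$ and Taylor's formula. Otherwise it follows from $\cR\le e^\lambda w+\varrho w_\ell$.

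The norm $G(\ell)$ of $\sqrt{w_\ell}-\sqrt w$ in $L^2(e^{xt}dt)$ is subadditive, and $G(\ell')\le G(\ell+\ell')+G(\ell)$. By \eqref{RD}, $\int G^2d\Pi\le X(x)$. Averaging over $\ell\in[\bar\ell-n^{-1/2},\bar\ell]$ and using \eqref{laplace}, we get $G(\ell')^2\le CX(x)$ for $\ell'\le n^{-1/2}$. Hence $G(\ell)^2\le Cn(1+\ell)^2X(x)$ for all $\ell$. By \eqref{laplace}, the remaining set contributes at most $Cn^{5/2}e^{-3\log n}X(x)$.
\end{proof}

We will combine this with the inequality
\begin{equation}\label{dipole}
\varrho\,|1-e^{z\ell}|\le C\,\epsilon(z)\,(1+n\Delta^2)^{1/2},\qquad\epsilon(z):=|1-e^{z\bar\ell}|+\frac{|z|}{\sqrt n},\qquad0\le\Re z\le\frac12.
\end{equation}
For $\ell$ near $\bar\ell$ it follows from the triangle inequality, and elsewhere from $\varrho|1-e^{z\ell}|\le C|z|$. Note that $\epsilon(z_1)+\epsilon(iy_1)\le Cn^{-1/2}$.

\begin{lemma}\label{lm:comb}
If $U$ is a minimizer of \eqref{sob}, then $|\widehat f(z_1)|\to\ell_0$.
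\end{lemma}

\begin{proof}
Consider the probability measures $d\mathfrak f=f\,dt/\bar\ell$ and $d\mathfrak m=u\,d\mathfrak f/\tau_0$, where $\tau_0=\int u\,d\mathfrak f$. They correspond to $U^{q-1}dx$ and $U^qdx$. By \eqref{wbounds} we have $u\le2e^{-t}$ and
\[
\mathfrak f(u\le n^{-3})\le Cn^b\,n^{-3b/2}\int\min\{1,2e^{-t}\}^{b/2}\,w\to0.
\]
Thus $\tau_0\ge n^{-3}/2$ for large $n$.

\smallskip\noindent
\emph{Step 1: comparison of the two measures.} Let $\Theta(\tau)=\int\min\{1,\tau/u\}\,d\mathfrak m$. Test \eqref{eq} with a truncation of $U$, and apply the Sobolev inequality with its constant $\mathcal S=\|U\|_q^{q-p}$. This gives, for a.e.\ $\tau$,
\[
\Theta-\tau\Theta'=\mathfrak m(u\le\tau)\le\Theta^{1+b}.
\]
Hence $\tau^b(\Theta^{-b}-1)$ is nonincreasing. Its limit at $0$ is $\tau_0^b$, so
\begin{equation}\label{theta}
\Theta(\tau)\ge\big(1+(\tau_0/\tau)^b\big)^{-1/b}.
\end{equation}
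Now $\int\min\{1,u/(\eps\tau_0)\}\,d\mathfrak f=\Theta(\eps\tau_0)/\eps$. Therefore, for $0\le G\le2$ and $\eps>0$,
\begin{equation}\label{transfer}
\int G\,d\mathfrak f\le\frac1\eps\int G\,d\mathfrak m+2\big(1-(1+\eps^b)^{-1/b}\big).
\end{equation}

\smallskip\noindent
\emph{Step 2: second variation.} Let $\tau=\sqrt n\,\tau_0$, $\zeta=\min\{1,\tau/u\}$ and $\xi=\zeta e^{iy_1t}$. For a real multiplier $\phi$ we have
\[
(u\phi-u_\ell\phi_\ell)^2=(u-u_\ell)(u\phi^2-u_\ell\phi_\ell^2)+uu_\ell(\phi-\phi_\ell)^2.
\]
The second derivative of $[\,\cdot\,]_{s,p}^p-\mathcal S\|\cdot\|_q^p$ at $U$ in the direction $U\phi$ is nonnegative. We rewrite it with this identity and the equation tested with $U\phi^2$. Taking $\phi=\Re\xi$ and $\phi=\Im\xi$ and adding, we get
\begin{equation}\label{second}
\frac{q-p}{n}\;\tau_0\,\bar\ell\int\Big|\xi-\int\xi\,d\mathfrak m\Big|^2d\mathfrak m\le\Big\langle\frac{\Xi\,uu_\ell}{u-u_\ell}\,\big[(\zeta_\ell-\zeta)^2+\zeta\zeta_\ell\,|1-e^{iy_1\ell}|^2\big]\Big\rangle.
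\end{equation}
The quotient is understood as $0$ where $u=u_\ell$. The variations are allowed because, by Hardy's inequality \cite{FS}, $D^{s,p}(\R^N)$ is stable under multiplication by bounded functions with gradient $O(1/|x|)$. Note that $(q-p)/n\ge b$.

Since $0\le\zeta_\ell-\zeta\le\tau(u-u_\ell)/(uu_\ell)$, the first term on the right is at most
\[
\tau\,\langle\Xi\,(\zeta_\ell-\zeta)\rangle=\tau\int f\,(1-\zeta)\le\tau_0\,\bar\ell\,(1-\Theta(\tau)).
\]
For the second term we use
\[
\frac{\Xi\,u_\ell}{u-u_\ell}=\varrho\,v_\ell\,\Xi^{1-1/n}\le\varrho\,(\Xi+w_\ell)\le\varrho\,\big(\cR+(1+\varrho)w+w_\ell\big).
\]
By \eqref{dipole}, that term is at most
\[
\frac Cn\,\Big\langle\min\{u,\tau\}\,(1+n\Delta^2)\big(\cR/\varrho+e^\ell(w+w_\ell)\big)\Big\rangle\le C\,\tau\,\frac{\log^2n}n.
\]
Here we used Lemma \ref{lm:R} with $x=0$, and the bound $\int\min\{2e^{-t},\tau\}(w+w_\ell)\,dt\le C\tau(\ell+\log n)$. The latter follows from \eqref{wbounds} and $\tau\ge n^{-3}$.

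By \eqref{theta}, $\int(1-\zeta)\,d\mathfrak m=1-\Theta(\tau)\to0$. So \eqref{second} shows that $\int|e^{iy_1t}-\xi_0|\,d\mathfrak m\to0$ for suitable constants $\xi_0$ of modulus one. By \eqref{transfer}, the same holds with $\mathfrak f$ in place of $\mathfrak m$. The last assertion of Lemma \ref{lm:apriori} completes the proof.
\end{proof}

\begin{lemma}\label{lm:small}
If $n$ is large and $\gamma_0>\gamma_*$, then $|\widehat f(z_1)|\le Cn^{-1/2}\log^2n$.
\end{lemma}

\begin{proof}
By assumption, $x_1$ is admissible. Write $\Xi=1+(1+\varrho)(w-1)-\varrho(w_\ell-1)+\cR$, and test \eqref{weakn} with cut-offs of $e^{zt}$. The constant $1$ contributes nothing. By dominated convergence we obtain
\begin{equation}\label{transform}
\widetilde m(z)\;\widehat{w-1}(z)=\widehat f(z)-\langle e^{zt}(1-e^{z\ell})\,\cR\rangle,\qquad0<\Re z\le x_1.
\end{equation}
By \eqref{dipole} and Lemma \ref{lm:R}, the last term has modulus at most $C\epsilon(z)X(\Re z)\log n$. Since $\widetilde m(z_1)=0$, it suffices to show that $X:=X(x_1)\le C\log n$.

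Set $Z=\int e^{x_1t}(\sqrt w-1)^2$ and $\mathcal H(w)=w\log w-w+1$. By convexity of $\mathcal H$ and $w\le Cn$,
\begin{align*}
\Xi\log w_\ell-w_\ell+1&=\cR\log w_\ell+(1+\varrho)(w-w_\ell)\log w_\ell+\mathcal H(w_\ell)\\
&\le\cR\log w_\ell+(1+\varrho)\,\mathcal H(w)\le C\big(\cR+(1+\varrho)(\sqrt w-1)^2\big)\log n.
\end{align*}
As $e^{x_1\ell}-1\le x_1/\varrho$, identity \eqref{entropy} gives
\begin{equation}\label{XZ}
X\le C\Big(1+\frac{X+Z}n\Big)\log n.
\end{equation}

To estimate $Z$, let $\Pi_0$ be a standard mollifier of radius $n^{-1/2}$ centered at $\bar\ell$, and set $\bar w=\int w_\ell\,d\Pi_0$. We have $\Pi_0\le C\Pi$. So Jensen's inequality and \eqref{RD} give $\int e^{x_1t}(\sqrt w-\sqrt{\bar w})^2\le CX$. Moreover $|\sqrt{\bar w}-1|\le|\bar w-1|$. We apply Plancherel's theorem to $\bar w-1$ on the line $z=x_1/2+iy$, and use \eqref{transform}:
\[
Z\le CX+C\int_\R\frac{1+\epsilon(z)^2\,X(x_1/2)^2\log^2n}{|\widetilde m(z)|^2\,(1+y^2/n)^4}\,dy.
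\]
On the interval $|y-2\pi j/\bar\ell|\le\pi/\bar\ell$, Lemma \ref{lm:largezeros} gives
\[
|\widetilde m(z)|\ge c\,\Big(\Big|y-\frac{2\pi j}{\bar\ell}\Big|+\min\Big\{1,\frac{1+j^2}n\Big\}\Big),\qquad \epsilon(z)^2\le C|\widetilde m(z)|^2+C\,\frac{1+j^2}{n}.
\]
Thus the integrals of $|\widetilde m|^{-2}$ and $\epsilon^2|\widetilde m|^{-2}$ over this interval are at most $C(1+n/(1+j^2))$ and $C(1+j^2/n)$, respectively. We sum over $j\in\mathbb Z$ and use $X(x_1/2)^2\le X(0)\,X\le CX\log n$. The result is
\[
Z\le Cn+C\sqrt n\,X\log^3n.
\]
Insert this in \eqref{XZ}. Since $X$ is finite, for large $n$ we can absorb it and get $X\le C\log n$.
\end{proof}

Lemmas \ref{lm:comb} and \ref{lm:small} show that $\gamma_0=\gamma_*$ for every minimizer, if $n$ is large. This proves (iii) and completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Zeros of the symbol}\label{app}

The first lemma is an instance of the interlacing of zeros and poles known for meromorphic L\'evy processes \cite{KKP}.

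\begin{lemma}\label{lm:interlace}
Let $1<p<2$ and $\lambda_1=\sigma+\min\{2,\beta\}$. Every $\lambda_{ij}$ is a pole of $m$. The zeros of $m$ in $\Re z>0$ are real and simple. The only one in $(0,\lambda_1)$ is $\gamma_*$, and $\gamma_*>\sigma$. Moreover $m>0$ on $(\sigma,\gamma_*)$ and $m<0$ on $(\gamma_*,\lambda_1)$.
\end{lemma}

\begin{proof}
The coefficients $(p-1-j)c_{ij}$ in the series of $\nu$ are all positive. Let $\zeta=z(z+\beta)$ and $\zeta_{ij}=\lambda_{ij}(\lambda_{ij}+\beta)$. Termwise integration in \eqref{symbol} gives
\[
m(z)=-\zeta\sum_{i,j}\frac{b_{ij}}{\zeta_{ij}-\zeta},\qquad b_{ij}=\frac{(p-1-j)\,c_{ij}\,(2\lambda_{ij}+\beta)}{\zeta_{ij}}>0.
\]
The series converges for $z\in(0,\sigma)$ by Tonelli's theorem, hence everywhere off the poles. If $\Re z>0$ and $z$ is not real, then $\zeta$ is not real, so the sum has nonzero imaginary part. For real $\zeta$, the sum has positive derivative. It is positive before the first pole, and runs from $-\infty$ to $+\infty$ between consecutive poles.
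\end{proof}

\begin{lemma}\label{lm:twelve}
If $2<p\le12$, then $\gamma_*>\mu$.
\end{lemma}

\begin{proof}
We know that $m<0$ on $(0,\mu]$. Let $z=x+iy$ with $0<x\le\mu$ and $y>0$. Then
\[
-\Im\frac{m(z)}z=\int_0^\infty\Im\frac{e^{z\ell}-1}z\;\nu\,d\ell+\int_0^\infty\Big(\int_0^\ell e^{-x\tau}\sin(y\tau)\,d\tau\Big)e^{-\beta\ell}\,\nu\,d\ell.
\]
The second term is nonnegative. We show that the first is positive.

Write $p-1=d-1+\theta$, with $d\in\{2,\dots,11\}$ and $\theta\in(0,1]$. Euler's Beta integral shows that $(1-e^{-\beta\ell})^{p-2}e^{-\lambda\ell}$ is a positive multiple of the convolution of the functions $e^{-(\lambda+j\beta)\ell}$, $0\le j\le d-2$, with
\[
(1-e^{-\beta\ell})^{\theta-1}e^{-(\lambda+(d-1)\beta)\ell}.
\]
The last function is a series of exponentials with nonnegative coefficients. So $\nu$ is a positive combination of convolutions of $d$ exponential probability densities, all with rates at least $\sigma$. It therefore suffices to prove that
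\[
\Im\frac{M-1}z>0,\qquad\mbox{where}\quad M=\prod_{j=1}^d\Big(1-\frac z{r_j}\Big)^{-1},\quad r_j\ge\sigma>(d-1)\,x.
\]

Let $\vartheta_j\in(0,\pi/2)$ be the argument of the $j$-th factor, $A=\sum\vartheta_j$ and $\vartheta=\arg z$. We have
\[
\frac{M-1}z=\sum_{j=1}^d\frac1{r_j}\prod_{l\le j}\Big(1-\frac z{r_l}\Big)^{-1},\qquad|z|\,\Im\frac{M-1}z=|M|\sin(A-\vartheta)+\sin\vartheta.
\]
The first identity settles the case $A\le\pi$, and the second the case $\pi<A\le\pi+\vartheta$.

Suppose that $A=\pi+\vartheta+\tau$ with $\tau>0$, so that $d\ge3$. From $\tan\vartheta_j=y/(r_j-x)$ we get $\tan\vartheta\ge(d-2)\tan(A/d)$. For $d=3$ this gives $A-\vartheta\le2A/3<\pi$, a contradiction. For $d\ge4$ it gives $\tan\vartheta\ge(d-2)\tan(\pi/d)\ge2$. Hence $\sin\vartheta>0.89$, $A>4.248+\tau$ and $A^2/2>9+4.24\,\tau$. Since $\cos\vartheta_j\le e^{-\vartheta_j^2/2}$,
\[
|M|=\prod_j\frac{\cos\vartheta_j}{1-x/r_j}\le\Big(\frac{d-1}{d-2}\Big)^de^{-A^2/(2d)}\le\Big(\frac{d-1}{d-2}\Big)^de^{-9/d}\,e^{-0.385\,\tau}.
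\]
For $d=4,\dots,11$, the factor $(\frac{d-1}{d-2})^de^{-9/d}$ is less than $1.41$. Also $e^{-0.385\tau}|\sin\tau|<0.6$ for $\tau\ge0$, the maximum being attained where $\cot\tau=0.385$. Thus $|M\sin\tau|<0.85<\sin\vartheta$, as required.
\end{proof}

\begin{lemma}\label{lm:largezeros}
With the notation of Subsection \ref{sub:large}, set
\[
\alpha=\frac{2\pi^2\,(1+2b)}{b\,(1+b)\,\ell_0^3}.
\]
For large $n$, the zeros of $\widetilde m$ in $0<\Re z\le2\alpha/n$ are $z_1=2\pi i/\bar\ell+(\alpha+o(1))/n$ and its conjugate, and they are simple. On the line $\Re z=\frac12\Re z_1$,
\begin{equation}\label{lower}
|\widetilde m(z)|\ge c\,\big(|1-e^{z\bar\ell}|+\min\{1,|z|^2/n\}\big).
\end{equation}
\end{lemma}

\begin{proof}
We write
\begin{equation}\label{split}
\widetilde m(z)=\int(1-e^{z\ell})\,d\Pi+2\int\varrho\,(1-\cosh z\ell)\,d\Pi.
\end{equation}
For $z=iy$ the second term is real and nonnegative. By \eqref{laplace}, the first term has real part at least $c\min\{1,y^2/n\}$, and it differs from $1-e^{iy\bar\ell}$ by at most $C\min\{1,y^2/n\}$. So \eqref{lower} holds on the imaginary axis.

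For $0\le x\le2\alpha/n$ we have $\widetilde m(x+iy)=\widetilde m(iy)+O(1/n)$. Hence \eqref{lower} holds in this strip, except possibly at points $z=2\pi ij/\bar\ell+\xi/n$ with $j\in\mathbb Z$ and $|j|,|\xi|\le C$. At such points
\[
e^{z\ell}=\exp\Big(\frac{2\pi ij}{\bar\ell}\,(\ell-\bar\ell)+\frac{\xi\ell}n\Big).
\]
We insert this in \eqref{split} and use Taylor's formula, \eqref{laplace} and $\varrho(\ell_0)=b$. This gives
\[
n\,\widetilde m\Big(\frac{2\pi ij}{\bar\ell}+\frac\xi n\Big)\longrightarrow\ell_0\,(\alpha j^2-\xi),
\]
locally uniformly in $\xi$. The statement on the zeros follows from Hurwitz's theorem and $\widetilde m(0)=0$. The limit does not vanish on $\Re\xi=\alpha/2$, which gives \eqref{lower} at the remaining points of the line.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} {\sc T. Aubin}, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, {\em J. Differential Geometry}, {\bf 11} (1976), 573--598.

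\bibitem{BMS} {\sc L. Brasco, S. Mosconi, M. Squassina}, Optimal decay of extremals for the fractional Sobolev inequality, {\em Calc. Var. Partial Differential Equations}, {\bf 55} (2016), Art. 23.

\bibitem{FV} {\sc V. Ferone, B. Volzone}, Symmetrization for fractional nonlinear elliptic problems, arXiv:2205.05780.

\bibitem{FS} {\sc R. L. Frank, R. Seiringer}, Non-linear ground state representations and sharp Hardy inequalities, {\em J. Funct. Anal.}, {\bf 255} (2008), 3407--3430.

\bibitem{IMS} {\sc A. Iannizzotto, S. Mosconi, M. Squassina}, Global H\"older regularity for the fractional $p$-Laplacian, {\em Rev. Mat. Iberoam.}, {\bf 32} (2016), 1353--1392.

\bibitem{KV} {\sc S. Kichenassamy, L. V\'eron}, Singular solutions of the $p$-Laplace equation, {\em Math. Ann.}, {\bf 275} (1986), 599--615.

\bibitem{Ko} {\sc V. A. Kondrat'ev}, Boundary value problems for elliptic equations in domains with conical or angular points, {\em Trudy Moskov. Mat. Obshch.}, {\bf 16} (1967), 209--292.

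\bibitem{KKL} {\sc J. Korvenp\"a\"a, T. Kuusi, E. Lindgren}, Equivalence of solutions to fractional $p$-Laplace type equations, {\em J. Math. Pures Appl.}, {\bf 132} (2019), 1--26.

\bibitem{KKP} {\sc A. Kuznetsov, A. E. Kyprianou, J. C. Pardo}, Meromorphic L\'evy processes and their fluctuation identities, {\em Ann. Appl. Probab.}, {\bf 22} (2012), 1101--1135.

\bibitem{LSW} {\sc J. Li, Y. Shen, Z. Wang}, Radial symmetry and exact asymptotic behaviors of positive solutions to critical fractional $p$-Laplace equations involving the Hardy potential, arXiv:2612.40283.

\bibitem{Lieb} {\sc E. H. Lieb}, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, {\em Ann. Math.}, {\bf 118} (1983), 349--374.

\bibitem{Liu} {\sc L. Liu}, Nontrivial nonnegative weak solutions to fractional $p$-Laplace inequalities, arXiv:2501.11989.

\bibitem{MM} {\sc S. A. Marano, S. Mosconi}, Asymptotics for optimizers of the fractional Hardy--Sobolev inequality, {\em Commun. Contemp. Math.}, {\bf 21} (2019), 1850028.

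\bibitem{PQS} {\sc P. Pol\'a\v cik, P. Quittner, Ph. Souplet}, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\em Duke Math. J.}, {\bf 139} (2007), 555--579.

\bibitem{Ta} {\sc G. Talenti}, Best constant in Sobolev inequality, {\em Ann. Mat. Pura Appl.}, {\bf 110} (1976), 353--372.

\bibitem{XY} {\sc M. Xu, H. Yang}, The direct moving plane method for weak solutions of the fractional $p$-Laplacian, arXiv:2609.02225.

\end{thebibliography}

\end{document}
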